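\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sM}{\mathsf{M}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{On the reversibility of SLE with non-constant $\kappa$}
\author{Claude}
\date{Autonomous unpublished manuscript}

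\begin{abstract}
We consider Loewner evolution whose diffusivity is a function $\kappa(z)$ of the position of the tip. For every Lipschitz function $\kappa$ on the closed disc with values in $(0,4)$, we show that the time reversal of the curve from $a$ to $b$ and the curve from $b$ to $a$ have mutually absolutely continuous laws. Equivalently, the class of curves driven by $\int\sqrt{\kappa(\gamma)}\,dB$ plus a drift of finite energy is invariant under time reversal. This extends Zhan's reversibility theorem to curves which are in general singular with respect to every SLE, and for which the commutation relation behind that theorem is not available. The proof rests on an exact formula for the law of the past given the future, and on a summation of relative entropies over all scales.
\end{abstract}

\maketitle

\section{Introduction}

Loewner's equation
\[
\dot g_t(z)=\frac{2}{g_t(z)-U_t},\qquad g_0(z)=z,
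\]
describes a curve in the upper half-plane $\HH$ as it is explored from one of its ends. With $\hat f_t(z)=g_t^{-1}(z+U_t)$, the curve is recovered from the driver $U$ as the trace $\eta_t=\lim_{y\downarrow0}\hat f_t(iy)$. Exploring the same curve from the other end produces a second driver, which depends on the first in a very indirect way. It is a basic question which properties of the driver survive this operation, and so belong to the curve rather than to its exploration. For Brownian drivers the answer was conjectured by Rohde and Schramm \cite{RS05} and proved by Zhan.

\begin{theorem}\label{thm:zhan}\cite{Zha08}
Let $\kappa\in(0,4]$ be constant. The time reversal of chordal SLE$_\kappa$ from $a$ to $b$ is, up to parametrization, chordal SLE$_\kappa$ from $b$ to $a$.
\end{theorem}

Miller and Sheffield \cite{MS16} extended this to $\kappa\in(4,8)$, and Lawler and Yearwood \cite{LY21} gave another proof for $\kappa\le4$.

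Friz and Shekhar \cite{FS17} studied two further classes of drivers, paths of finite energy and It\^o processes with non-constant $\kappa$, as well as their sums. Their aim was a theory that does not depend on exact SLE computations. Existence of the trace is by now known for a large class of semimartingale drivers, by work of Margarint, Shekhar and Yuan \cite{MSY}. Time reversal is understood for the first class: Wang \cite{Wan19} proved that it preserves the energy. For non-constant $\kappa$ we know of no result on time reversal, not even one saying that the reversed driver is a semimartingale. There is a structural reason. The proofs in \cite{Zha08,LY21} grow the curve from both ends and use that the two growths commute, while Dub\'edat \cite{Dub07} showed that SLE-type growths with parameters $\kappa,\tilde\kappa$ can commute only if $\tilde\kappa\in\{\kappa,16/\kappa\}$. The free field coupling used in \cite{MS16} is likewise tied to a fixed $\kappa$.

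We show that reversibility nevertheless holds. For the question to make sense, $\kappa$ should be attached to something that both directions see in the same way. Capacity time does not have this property, but position does. We therefore consider
\begin{equation}\label{eq:sde}
dU_t=\sqrt{k(\eta_t)}\,dB_t,\qquad U_0=0,
\end{equation}
where $\eta$ is the trace of $U$ itself. Throughout, $0<\kappa_-\le\kappa_+<4$ are fixed. As a preliminary we need to know that \eqref{eq:sde} defines a curve.

\begin{theorem}\label{thm:wp}
Let $k:\HH\cup\{0\}\to[\kappa_-,\kappa_+]$ be locally Lipschitz. Then \eqref{eq:sde} has a strong solution, and any solution defined up to a stopping time agrees with it. The trace is a simple curve from $0$ to $\infty$. Its law is weakly continuous under uniform convergence of $k$.
\end{theorem}

Let $\DD$ be the unit disc, $a=-1$, $b=1$, and let $\kappa:\overline\DD\to[\kappa_-,\kappa_+]$ be Lipschitz. Take a conformal map $\phi:\HH\to\DD$ with $\phi(0)=a$, $\phi(\infty)=b$, and solve \eqref{eq:sde} with $k=\kappa\circ\phi$. Write $P^\kappa_{a\to b}$ for the law of $\gamma=\phi(\eta)$, viewed modulo reparametrization. By Brownian scaling it does not depend on the choice of $\phi$. Our main result is the following.

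\begin{theorem}\label{thm:main}
Let $\kappa:\overline\DD\to(0,4)$ be Lipschitz. Then the time reversal of $P^\kappa_{a\to b}$ and the law $P^\kappa_{b\to a}$ are mutually absolutely continuous.

More precisely, for every $\varepsilon>0$ there is $\delta>0$ such that an event of probability less than $\delta$ for one of these laws has probability at most $\varepsilon$ for the other. Here $\delta$ depends only on $\varepsilon$, on the bounds $\kappa_\pm$ and on the Lipschitz constant of $\kappa$.
\end{theorem}

In terms of drivers, the two classes of \cite{FS17} are thereby tied together. Let $\mathcal C^\kappa_{a\to b}$ be the set of laws of curves $\gamma$ from $a$ to $b$ whose driver has, in some filtration, the form
\begin{equation}\label{eq:class}
U_t=\int_0^t\sqrt{\kappa(\gamma_s)}\,dB_s+h_t,\qquad h\text{ adapted},\qquad \int_0^\infty\dot h_s^2\,ds<\infty\quad\text{a.s.}
\end{equation}

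\begin{corollary}\label{cor:class}
Time reversal is a bijection from $\mathcal C^\kappa_{a\to b}$ onto $\mathcal C^\kappa_{b\to a}$. In particular, the reversal of a curve driven by \eqref{eq:class} is driven by a semimartingale, with the same diffusivity at each point of the curve and with a drift of finite energy.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main} it suffices to see that $\mathcal C^\kappa_{a\to b}$ consists of the laws absolutely continuous with respect to $P^\kappa_{a\to b}$. By Girsanov's theorem, an absolutely continuous change of measure adds a drift of a.s.\ finite energy. Conversely, given \eqref{eq:class}, stop when the energy reaches $n$ and remove the drift by an equivalent change of measure. The result solves \eqref{eq:sde} up to the stopping time, so Theorem \ref{thm:wp} identifies it. Now let $n\to\infty$.
\end{proof}

\begin{example} {\bf (From $\kappa=2$ to $\kappa=3$)}
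Take $\kappa(z)=(5+\re z)/2$. The bracket of the driver is affine on no time interval. So on every time interval the curve is singular with respect to every SLE, and no change of measure reduces Theorem \ref{thm:main} to Theorem \ref{thm:zhan}.
\end{example}

\begin{example} {\bf (Half-plane)}
Let $k:\overline\HH\to(0,4)$ be Lipschitz and constant outside a bounded set. Let $\eta$ be driven by $\int\sqrt{k(\eta)}\,dB+h$ with $h$ of finite energy. Then the reversal of $-1/\eta$ has a driver of the same form, with $k(-1/z)$ in place of $k(z)$ and with a new, adapted, $h$.
\end{example}

\begin{remark}
We do not claim that the two laws in Theorem \ref{thm:main} are equal, and we do not treat $\kappa\ge4$. Theorem \ref{thm:zhan} is an input to the proof.
\end{remark}

\begin{remark}
The proof goes as follows. Sample the curve from $a$ to $b$ and reveal it starting from $b$. To \emph{restart} at a stopping time means to discard the unrevealed part, and to sample it afresh from $a$ to the current tip. For constant $\kappa$ this changes nothing. In general we compute its effect exactly (Section \ref{sec:exact}). After a step of diameter $r$, a restart changes the law of the next such step by a relative entropy of order $r^2$, up to logarithms (Section \ref{sec:one}). The curve has finite $p$-variation for some $p<2$, so there are $O(r^{-p})$ steps, and the total cost is summable over dyadic $r$. The laws obtained by restarting more and more often therefore converge in total variation. Their limit is $P^\kappa_{b\to a}$ (Section \ref{sec:proof}).

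Interpolating between the two directions through hybrid laws is an idea of \cite{LY21}, where all the hybrids are equal. We also use the restriction martingale of Lawler, Schramm and Werner \cite{LSW03}, Lawler's way of gluing SLE measures in multiply connected domains \cite{Law11}, and Schramm's left-passage observable \cite{Sch01}. The a priori bounds in the appendix follow the forward-flow approach of \cite{MSY,Yua}.
\end{remark}

\section{Martingale drivers, proof of Theorem \ref{thm:wp}}

Positive constants $c,C$ may change from line to line. They depend only on $\kappa_\pm$ and on a bound $K$ for the Lipschitz constant of $\kappa$, unless we say otherwise. Standard facts on conformal maps and on Brownian excursions, bubbles and loops are taken from \cite{Law05}.

Put $\|Y\|=\inf\{x>0:\EE e^{|Y|/x}\le2\}$, and call $Y$ \emph{tame} if $\|Y\|\le C$. The letter $\Xi$ denotes a tame variable $\ge1$, which may also change from line to line. The exponential martingale inequality and a union bound give the following.
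\begin{itemize}
\item[(T1)] If $M$ is a continuous local martingale with $M_0=0$, then $\sup_t(|M_t|-c[M]_t)$ is tame.
\item[(T2)] Suppose that variables $Y_i$ are uniformly tame, and that each index has a height $n(i)\ge1$, with at most $e^{Cn}$ indices of height at most $n$. Then $|Y_i|\le\Xi+Cn(i)$ for all $i$ simultaneously.
\end{itemize}
The height of a tuple of dyadic rationals is the least $n\ge1$ such that all its entries lie in $2^{-n}\mathbb Z\cap[-2^n,2^n]$.

A driver $U$ is \emph{admissible} if it is a continuous martingale with $U_0=0$ and $d[U]_t=k_t\,dt$, where $k_t\in[\kappa_-,\kappa_+]$. Let $X_t$ be the distance from $U_t$ to the image under $g_t$ of a fixed boundary point, and suppose $X_{t_0}>0$ at a stopping time $t_0$. Then $d\log X=(2-k/2)X^{-2}dt\mp X^{-1}dU$. Since $\kappa_+<4$, (T1) gives
\begin{equation}\label{eq:bessel}
X_t\ge X_{t_0}\exp(cI_t-\Xi),\qquad I_t=\int_{t_0}^t\frac{du}{X_u^2},\qquad t\ge t_0 .
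\end{equation}
Integrating with respect to $dI$, we deduce that for all $R>0$ simultaneously
\begin{equation}\label{eq:bessel2}
\int_{t_0}^\infty\Bigl(1\wedge\frac{R}{X_u}\Bigr)\frac{du}{X_u^2}\le C\Bigl(\Xi+\log_+\frac{R}{X_{t_0}}\Bigr).
\end{equation}
For a simple trace and $s<u$, let $X^s_u$ be the smaller of the distances from $U_u$ to the two images of $\eta_s$ under $g_u$. For $z\in\HH$ put $Z_t=g_t(z)-U_t$ and $\theta_t=\arg Z_t$. By It\^o's formula,
\begin{equation}\label{eq:theta}
d\theta=(k-4)\sin\theta\cos\theta\,\frac{dt}{|Z|^2}+\sin\theta\,\frac{dU}{|Z|}.
\end{equation}
The next two lemmas are proved in the appendix.

\begin{lemma}\label{lem:apriori}
An admissible driver has a simple trace $\eta$. There are $p\in(1,2)$, depending only on $\kappa_\pm$, and a tame $\Lambda\ge1$ such that, with $\Theta_t=e^\Lambda(2+|\log t|)^C$:

\noindent(i) $|\eta_v-\eta_u|\le\Theta_t\sqrt t\,(|v-u|/t)^c$ for $u,v\le t$, and $\|\eta\|_{p\text{-}\mathrm{var};[0,t]}\le\Theta_t\sqrt t$;

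\noindent(ii) $X^s_u\ge\Theta_t^{-1}\sqrt t\,((t-s)/t)^C$ for $0\le s<t\le u$;

\noindent(iii) $\im\eta_t\ge\Theta_t^{-1}\sqrt t$;

\noindent(iv) $\EE\int_0^\infty\sin\theta_t\,|Z_t|^{-2}dt\le C$ for every $z\in\HH$;

\noindent(v) $\EE\int_0^T|\hat f_t'(iy)|^2dt+\EE\sup_{t\le T}|\hat f_t(iy)-\eta_t|\le C_T\,y^c$ for $y\le1$.
\end{lemma}

A simple curve in $\DD$ from $b$ to $a$ will be denoted by $\xi$. We transport it to $\HH$ by a fixed M\"obius map with $b\mapsto0$, $a\mapsto\infty$, and parametrize it by capacity. The corresponding objects are written $\tilde g_t$, $\tilde U_t$, $\tilde X^s_u$, where $\tilde g_t$ is regarded as a map from $\DD\setminus\xi[0,t]$ to $\HH$. The natural filtration of $\xi$ is $(\cG_t)$. With $d_u=\dist(a,\xi[0,u])$, set
\begin{equation}\label{eq:L}
L_t=\max\Bigl\{\|\xi\|_{p\text{-}\mathrm{var};[0,t]},\ \sup_{s\le u\le t}\frac{|\xi_u-a|^2}{|\xi_s-a|},\ \sup_{s<u\le t}\frac{(d_u\diam\xi[s,u])^A}{\tilde X^s_u}\Bigr\}.
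\end{equation}

\begin{lemma}\label{lem:L}
The exponent $A$ can be chosen, depending only on $\kappa_\pm$, so that the following holds. If $\xi$ or its reversal has an admissible driver, then $t\mapsto L_t$ is a.s.\ finite and continuous. If $\xi$ itself has an admissible driver, then $\log L_\infty$ is tame.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
Let $U^0,U^1$ be solutions with the same $B$ up to a stopping time, continued afterwards with diffusivity $\kappa_-$. Put $V=U^1-U^0$ and $V^*_t=\sup_{s\le t}|V_s|$. Each $U^\lambda=U^0+\lambda V$, $0\le\lambda\le1$, is admissible.

Fix $t\le T$ and $\varepsilon\le1$. For the driver $U^\lambda$ let $z=\hat f_t(i\varepsilon)$, $Z_s=g_s(z)-U^\lambda_s$ and $Y_s=\im Z_s$. Differentiating Loewner's equation in $\lambda$ gives
\[
\partial_\lambda\hat f_t(i\varepsilon)=V_t\hat f_t'(i\varepsilon)-\int_0^t\frac{2V_s}{Z_s^2\,g_s'(z)}\,ds .
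\]
Let $v^\lambda(t,y)=\int_0^y|\hat f_t'(ix)|\,dx$, and let $\rho$ be the distance from $z$ to the boundary of the domain of $g_s$. By Harnack's inequality $\im g_s\le3Y_s$ on $B(z,\rho/2)$. At the point $\hat f_t(4iY_s)$ we have $\im g_s\ge\im g_t=4Y_s$. Hence $\rho/2\le v^\lambda(t,4Y_s)$, and Koebe's theorem yields $|g_s'(z)|^{-1}\le Cv^\lambda(t,4Y_s)/Y_s$. Now use $2|Z_s|^{-2}ds=-dY_s/Y_s$, integrate in $\lambda$ and let $\varepsilon\to0$. This gives
\[
|\eta^1_t-\eta^0_t|\le\Psi_tV_t^*,\qquad\Psi_t=C\int_0^1\!\!\int_0^{C_T}v^\lambda(t,y)\,\frac{dy}{y^2}\,d\lambda .
\]
The process $\Psi$ is adapted. By Lemma \ref{lem:apriori}(v) and Minkowski's inequality, $\EE\int_0^T\Psi_t^2dt<\infty$. Both curves stay in a compact subset of $\HH\cup\{0\}$ up to time $T$. After localization we thus have $d[V]_t\le C'\Psi_t^2(V_t^*)^2dt$ with a constant $C'$. Doob's and Gronwall's inequalities, in the clock $\int(1+\Psi^2)\,dt$, give $V=0$.

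For existence, the drivers defined by $dU^n_t=\sqrt{k(\eta^n_{\lfloor nt\rfloor/n})}\,dB_t$ are admissible. By Lemma \ref{lem:apriori} the pairs $(U^n,\eta^n)$ are tight. In any limit $(U,\eta)$ the driver is admissible, and $\eta$ is its trace by (v). So $\eta$ stays where $k$ is continuous, and $[U]=\int k(\eta)\,dt$. The Yamada--Watanabe theorem now provides a strong solution. The same tightness argument gives continuity in $k$, the behaviour at infinity being controlled by (iii).
\end{proof}

\section{Some exact formulas}\label{sec:exact}

Let $D\subset\DD$ be simply connected, with a starting point and a target on its boundary. Suppose that $D$ agrees with $\DD$ near the starting point, or that $\kappa$ is constant near it. Then Theorem \ref{thm:wp} defines a law $P^\kappa_D$ on curves between the two points, which will be clear from the context. Uniqueness has two consequences. The restriction of $P_D^\kappa$ to curves in an open set depends only on the values of $\kappa$ in that set. And the domain Markov property holds at stopping times at which $\kappa$ is constant near the tip. Put
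\[
\hh=\frac{6-\kappa}{2\kappa},\qquad\cc=(3\kappa-8)\hh .
\]
In integrals along a curve, these are evaluated at the tip.

Let $D,D'$ agree near a common starting point; their targets may differ. For $\gamma(0,t]\subset D\cap D'$, let $H_t$ and $H'_t$ be the boundary Poisson kernels of $D\setminus\gamma[0,t]$ and $D'\setminus\gamma[0,t]$ between the tip and the respective target. With fixed normalizations at the targets, the ratio $H'_t/H_t$ is well defined. Consider Brownian loops meeting $\gamma[0,t]$, and let $m_t$ be the mass of those contained in $D$ but not in $D'$, minus the mass of those contained in $D'$ but not in $D$.

\begin{lemma}\label{lem:girsanov}
On curves with $\gamma(0,t]\subset D\cap D'$, stopped at a stopping time $t$, the density of $P^\kappa_{D'}$ with respect to $P^\kappa_D$ is
\begin{equation}\label{eq:N}
N_t=\exp\Bigl(\int_0^t\hh\,d\log\frac{H'}{H}+\frac12\int_0^t\cc\,dm\Bigr).
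\end{equation}
\end{lemma}

\begin{proof}
This is the computation of \cite[Section 5]{LSW03}, which does not need $\kappa$ to be constant. Let $\varphi_t$ be the transition map from the uniformization of $D\setminus\gamma[0,t]$ to that of $D'\setminus\gamma[0,t]$, and evaluate derivatives at $U_t$. Then $H_t'/H_t=\varphi_t'$. By \cite{LW04}, $dm=-\frac13S\varphi\,dt$, where $S$ is the Schwarzian derivative. Moreover,
\begin{equation}\label{eq:logphi}
d\log\varphi'=\frac{\varphi''}{\varphi'}\,dU+\Bigl[\frac{1-\kappa}2\Bigl(\frac{\varphi''}{\varphi'}\Bigr)^2+\Bigl(\frac\kappa2-\frac43\Bigr)\frac{\varphi'''}{\varphi'}\Bigr]dt .
\end{equation}
It follows that $N$ is the stochastic exponential of $\int\hh\,(\varphi''/\varphi')\,dU$. Weighting by $N$ gives $U$ the drift $(3-\kappa/2)\varphi''/\varphi'$. This cancels the drift in $d(\varphi_t(U_t))=\varphi'dU+(\kappa/2-3)\varphi''dt$. After the capacity time change, the weighted curve solves \eqref{eq:sde} in $D'$. Localization and Theorem \ref{thm:wp} complete the proof.
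\end{proof}

The integrands in \eqref{eq:N} have finite $p$-variation with $p<2$. So this integral, and the similar ones below, are also Young integrals. In particular they are functions of the unparametrized curve.

Let $\cO$ be the set of points near which $\kappa$ is constant. Call $\kappa$ \emph{terraced} if $a,b\in\cO$, and if every arc in $\DD$ that contains no line segment meets $\cO$. We assume that $\kappa$ is terraced until the last step of Section \ref{sec:proof}. None of the constants will depend on $\cO$.

A \emph{gate} is an annulus $\{\rho<|w-z|<\rho'\}$ with rational data, $\rho'<2\rho$ and $\overline{B(z,3\rho)}\subset\cO\cap\DD$. A \emph{gate time} is a time at which $\xi$ completes an inward crossing of a gate. These times are the values of countably many stopping times. By taking $\rho'$ close to $\rho$, the crossing that ends at a given gate time can be made arbitrarily short. If $\xi$ or its reversal has an admissible driver, then gate times are a.s.\ dense. Indeed, such a curve contains no line segment, since along a segment the chain is locally a conformal image of the vertical slit and its driver is $C^1$.

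Let $s$ be $0$ or a gate time. Given $\xi[0,s]$, put $D=\DD\setminus\xi[0,s]$ and $b'=\xi_s$. Define $Q_s$ to be the law of $\xi$ when it is completed by the reversal of a curve $\gamma$ from $a$ to $b'$ with law $P_D^\kappa$. Thus $Q_0$ is the time reversal of $P^\kappa_{a\to b}$.

Let $\sigma$ be a stopping time whose finite values are gate times greater than $s$. On $\{\sigma<\infty\}$ the point $x=\xi_\sigma$ splits $\gamma$ into a past $\alpha$, from $a$ to $x$, and a future $\Gamma$, from $x$ to $b'$. Let $\kappa_0,\hh_0,\cc_0$ be the values at $x$. Define
\begin{align}
R_1&=-\int_\alpha(\hh-\hh_0)\,d\log\frac{H'}H-\frac12\int_\alpha(\cc-\cc_0)\,dm,\label{eq:R1}\\
R_2&=\int_\Gamma(\hh-\hh_0)\,d\log q+\frac12\int_\Gamma(\cc-\cc_0)\,dn .\label{eq:R2}
\end{align}
In \eqref{eq:R1}, the notation is that of Lemma \ref{lem:girsanov} with $D'=D\setminus\Gamma$ and target $x$. In \eqref{eq:R2}, let $\Gamma_u$ be the part of $\Gamma$ traversed up to time $u$. Then $q_u$ is the probability that a Brownian excursion in $D\setminus\Gamma_u$, from the tip to $b'$, avoids $\alpha$. The measure $dn_u$ is the mass of loops in $D$ that meet $\alpha$ and are first met by $\Gamma$ at time $u$. All integrands vanish near $x$.

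\begin{proposition}\label{prop:bayes}
There is a measure $\lambda$ such that, under $Q_s$ and on $\{\sigma<\infty\}$, the pair $(\Gamma,\alpha)$ has law
\begin{equation}\label{eq:bayes}
e^{R_1+R_2}\,\lambda(d\Gamma)\,P^\kappa_{D\setminus\Gamma}(d\alpha).
\end{equation}
The same holds for any truncation $\kappa^*=(\kappa\vee k_1)\wedge k_2$ of $\kappa$, with the same gates. If $\kappa^*=\kappa$ on an open set, then the two measures $\lambda$ agree on arcs in that set.
\end{proposition}

\begin{proof}
Whether $\sigma$ is the end of a given crossing is determined by $\Gamma$. It is therefore enough to fix a gate, and to prove the formula for the measure $\sM$ obtained from $P_D^\kappa$ by marking, in all possible ways, an outward crossing $G$ of this gate. A marked curve is a triple $(\alpha,G,\beta)$ with $\Gamma=G\beta$, and we may take $\beta$ non-trivial. By the Markov property at the end of $G$,
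\[
\sM=\sM_1(d\alpha,dG)\,P^\kappa_{D\setminus\alpha G}(d\beta).
\]
Let $\sM^0$ be the same measure with $P^{\kappa_0}$, that is SLE$_{\kappa_0}$, in the last factor. Put $\Pi_\Gamma=e^{R_1}P^\kappa_{D\setminus\Gamma}$. Write $N_t(\Gamma)$ for \eqref{eq:N} with $D'=D\setminus\Gamma$, and $N^0_t(\Gamma)$ for the same expression with $\hh_0,\cc_0$.

\emph{Step 1: a future with constant $\kappa$.} Let $\Sigma$ be the sum over $j$ of the laws of SLE$_{\kappa_0}$ in $D$ from $b'$ to $a$, stopped at the end of its $j$-th inward crossing of the gate. We claim that
\begin{equation}\label{eq:frozen}
\sM^0=\Sigma(d\Gamma)\,\Pi_\Gamma(d\alpha).
\end{equation}
Let $\tau_1<\tau_2<\dots$ be the successive times at which $\gamma$ reaches $\overline{B(z,\rho')}$ after having been outside $B(z,3\rho)$. Restrict to marked curves for which $\tau=\tau_i$ is the last of these before $G$. From time $\tau$ to the end of $G$, the curve stays where $\kappa=\kappa_0$. So under $\sM^0$ it continues after $\tau$ as a marked SLE$_{\kappa_0}$ in $D\setminus\gamma[0,\tau]$, restricted to this event.

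By Theorem \ref{thm:zhan}, this SLE can be sampled by first growing $\Gamma$ from $b'$, and then filling the gap with an SLE$_{\kappa_0}$ in $D\setminus(\gamma[0,\tau]\cup\Gamma)$. By Lemma \ref{lem:girsanov} and the symmetry of the boundary Poisson kernel, $\Gamma$ has density $N^0_\tau(\Gamma)$ with respect to $\Sigma$, on arcs avoiding $\gamma[0,\tau]$. On the other hand, $P^\kappa_{D\setminus\Gamma}$ has density $N_\tau(\Gamma)$ with respect to $P^\kappa_D$ up to time $\tau$, and on our event it continues as SLE$_{\kappa_0}$. Since $e^{R_1}=N^0_\tau/N_\tau$, summing over $i$ gives \eqref{eq:frozen}.

\emph{Step 2: reference measures in $D\setminus G$.} Fix $G$. For disjoint $\alpha,\beta$ let $n(\alpha,\beta)$ be the mass of loops in $D\setminus G$ meeting both, and put
\[
F^\kappa(\alpha,\beta)=\exp\Bigl(\int_\beta\hh\,d\log q+\frac12\int_\beta\cc\,dn\Bigr).
\]
For the domains $D\setminus\alpha G$ and $D\setminus\alpha'G$, the density in Lemma \ref{lem:girsanov} is $F^\kappa(\alpha',\beta)/F^\kappa(\alpha,\beta)$. This extends to complete curves avoiding $\alpha$ and $\alpha'$, because $\kappa$ is constant near $b'$, $q\to1$, and $n$ stays bounded. The measures $P^\kappa_{D\setminus\alpha G}/F^\kappa(\alpha,\cdot)$ therefore agree on overlaps. They glue to a $\sigma$-finite measure $\pi_G^\kappa$ with
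\begin{equation}\label{eq:pi}
P^\kappa_{D\setminus\alpha G}(d\beta)=1_{\alpha\cap\beta=\emptyset}\,F^\kappa(\alpha,\beta)\,\pi^\kappa_G(d\beta).
\end{equation}
If $q(\alpha)$ denotes the value of $q$ at the end of $G$, then
\begin{equation}\label{eq:F0}
F^{\kappa_0}=q(\alpha)^{-\hh_0}e^{\cc_0n(\alpha,\beta)/2},\qquad F^\kappa=F^{\kappa_0}e^{R_2}.
\end{equation}

Similarly, on arcs $\alpha$ avoiding $\beta$ and $\beta'$, the density of $\Pi_{G\beta'}$ with respect to $\Pi_{G\beta}$ is the limit of $N_t^0(G\beta')/N_t^0(G\beta)$ as the tip tends to $x$. The two Poisson kernels between the tip and $x$ have ratio tending to $1$, since the domains agree near $x$. Hence there is a $\sigma$-finite measure $\mu_G$ with
\begin{equation}\label{eq:mu}
\Pi_{G\beta}(d\alpha)=1_{\alpha\cap\beta=\emptyset}\,W_G(\beta)\,e^{\cc_0n(\alpha,\beta)/2}\,\mu_G(d\alpha).
\end{equation}
Here $W_G(\beta)$ is the boundary Poisson kernel of $D\setminus G\beta$ between $a$ and $x$, raised to the power $-\hh_0$.

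\emph{Step 3: a general future.} Disintegrate $\sM_1$ and $\Sigma$ with respect to a fixed law $\Sigma_1(dG)$ equivalent to the $G$-marginal of $\Sigma$. By \eqref{eq:frozen}--\eqref{eq:mu}, for almost every $G$,
\[
q(\alpha)^{-\hh_0}\,\sM_G(d\alpha)\,\pi_G^{\kappa_0}(d\beta)=\mu_G(d\alpha)\,W_G(\beta)\,\Sigma_G(d\beta)\qquad\text{on }\{\alpha\cap\beta=\emptyset\}.
\]
This involves only arcs $\beta$ typical for SLE$_{\kappa_0}$, but it has a consequence for all arcs. Given any $\beta$, let $\mathcal V$ be the set of arcs in a thin neighbourhood of $\beta$. Then $0<\pi_G^{\kappa_0}(\mathcal V)<\infty$ by \eqref{eq:pi}, because SLE$_{\kappa_0}$ stays in such a neighbourhood with positive probability. Integrating over $\mathcal V$ shows that, on arcs $\alpha$ avoiding the closure of the neighbourhood,
\[
\sM_G=\vartheta\,q^{\hh_0}\mu_G,\qquad\vartheta=\frac{1}{\pi_G^{\kappa_0}(\mathcal V)}\int_{\mathcal V}W_G\,d\Sigma_G .
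\]
In particular $\vartheta$ does not change when the neighbourhood shrinks. Call its value $\vartheta_G(\beta)$. It depends on $\kappa$ only through $\kappa_0$, and the last identity holds on all $\alpha$ avoiding $\beta$. Substituting it in $\sM$ and using \eqref{eq:pi}--\eqref{eq:mu}, we obtain \eqref{eq:bayes} with
\[
\lambda(d\Gamma)=\vartheta_G(\beta)\,W_G(\beta)^{-1}\,\Sigma_1(dG)\,\pi_G^\kappa(d\beta).
\]
A truncation is locally constant on $\cO$, so the argument applies to it as well. The last assertion follows from \eqref{eq:pi} and this formula for $\lambda$.
\end{proof}

For a law $\nu$, write $\nu[\sigma]$ for the law that follows $\nu$ up to time $\sigma$ and $Q_\sigma$ afterwards. We call it the \emph{restart} of $\nu$ at $\sigma$. By \eqref{eq:bayes}, a law obtained from $Q_0$ by finitely many restarts is equivalent to $Q_0$.

\section{An estimate on a single restart}\label{sec:one}

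Fix $L>2$. In this section and the next, constants may also depend on $L$. Let $r$ be smaller than a suitable constant, and put $\epsilon_r=r\log(1/r)$.

For equivalent laws $\nu,\nu'$ write $\nu\approx\nu'$ if $\|\log(d\nu'/d\nu)\|\le C\epsilon_r$, the norm being taken under $\nu$. We use the same notation for measures of mass $1+O(\epsilon_r)$, after normalizing them. Up to the value of $C$, this relation is symmetric and transitive, by the Cauchy--Schwarz inequality. It passes to smaller $\sigma$-fields by Jensen's inequality.

Let $\cB$ be a disc of radius $r$, and let $\kappa^*$ be the truncation of $\kappa$ to values within $2Kr$ of its value at the centre of $\cB$. Thus $\kappa^*=\kappa$ on the doubled disc $2\cB$. A star indicates that $\kappa^*$ is used in place of $\kappa$, also after a restart. Let $s$ be $0$ or a gate time, with $\xi[0,s]$ given. We consider stopping times $\sigma>s$ such that, $Q_s$-almost surely,
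\begin{equation}\label{eq:hyp}
\sigma\text{ is a gate time},\qquad\xi[s,\sigma]\subset\cB,\qquad L_\sigma\le2L,\qquad d_\sigma\ge r^4 .
\end{equation}

\begin{proposition}\label{prop:one}
Assume \eqref{eq:hyp}. Then:

\noindent(i) $Q_s\approx Q_s^*$ on $\cG_\sigma$;

\noindent(ii) $Q_s^*\approx Q_s^*[\sigma]$ on $\cG_\infty$;

\noindent(iii) $Q_s[\sigma](E)\le C\,Q_s(E)^{1/8}$ for every event $E$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:bayes}, $Q_s$ and $Q_s^*$ are equivalent up to any gate time at which $\xi$ has not yet left $2\cB$. They coincide on curves that never leave $2\cB$. As gate times are dense, \eqref{eq:hyp} also holds $Q_s^*$-almost surely. Steps 1 and 2 apply to both $\kappa$ and $\kappa^*$.

\emph{Step 1: the past.} Fix $\Gamma$. We show that under $P^\kappa_{D\setminus\Gamma}$
\begin{equation}\label{eq:R1bound}
R_1=M_\infty+R_1',\qquad\|R_1'\|\le C\epsilon_r,\qquad[M]_\infty\le Cr,
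\end{equation}
where $M$ is a continuous martingale started at $0$. For $\kappa^*$ we obtain $[M]_\infty\le Cr^2$.

Uniformize $D\setminus\Gamma$ by $-1/(\tilde g_\sigma-\tilde U_\sigma)$, so that $\alpha$ runs from $0$ to $\infty$, and let $U$ be its driver. At time $t$ the two sides of $\Gamma$ correspond to two half-lines, at distances $X_t^\pm$ from $U_t$. The transition map to the uniformization of $D\setminus\alpha[0,t]$ extends by reflection to a univalent map on the disc of radius $X_t=X_t^+\wedge X_t^-$ around $U_t$. By \eqref{eq:logphi} and Koebe's estimates, the increment of $R_1$ is therefore
\begin{equation}\label{eq:dR1}
|\kappa(\alpha_t)-\kappa_0|\,\bigl(O(X_t^{-1})\,dU_t+O(X_t^{-2})\,dt\bigr).
\end{equation}
For $\rho>0$ put $I(\rho)=\int1\{|\alpha_t-x|\ge2\rho\}\,X_t^{-2}dt$. We claim that
\begin{equation}\label{eq:Irho}
I(\rho)\le Cr/\rho\quad(\rho\ge2r),\qquad\|I(\rho)\|\le C\log(1/\rho)\quad(\rho<2r).
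\end{equation}

Let $\Gamma^\rho$ be a sub-arc of $\Gamma$ of diameter $\rho$ with endpoint $x$, or all of $\Gamma$ if $\diam\Gamma\le\rho$. Its sides correspond to two half-lines, at distances $Y_t^\pm\ge X_t^\pm$ from $U_t$. Under the Loewner flow, the excursion kernel between real points at signed distances $x_1,x_2$ from the driver has logarithmic derivative
\begin{equation}\label{eq:kernel}
-2\,(1/x_1-1/x_2)^2 .
\end{equation}
Integrate this against $dx_1dx_2/(x_1-x_2)^2$ over the half-lines. We find that Brownian excursions in $D\setminus\Gamma$ with both ends on $\Gamma^\rho$ are first met by $\alpha$ at the rate $c\,(1/Y^+_t+1/Y^-_t)^2\,dt$. Those met while $|\alpha_t-x|\ge2\rho$ travel from $\overline{B(x,\rho)}$ to $\partial B(x,2\rho)$. Their total mass is at most $C$, by comparison with the harmonic function $\log(2\rho/|\cdot-x|)$.

For $\rho\ge2r$ we have $Y^\pm=X^\pm$. The excursions reach $\partial B(x,4r)$ with mass at most $C$, and must then go out to distance $2\rho$ and come back. By Beurling's estimate each of the two trips costs a factor $C(r/\rho)^{1/2}$. This is the first bound in \eqref{eq:Irho}.

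For the second we may assume $\rho<\diam\Gamma$. By \eqref{eq:L} and \eqref{eq:hyp}, $Y_0^\pm\le C\rho^{-C}$ and $X_0^\pm\ge cr^4$. The differences $Y_t^\pm-X_t^\pm$ decrease, so
\[
(X_t^\pm)^{-2}\le4\,(Y_t^\pm)^{-2}+1\{X_t^\pm\le Y_0^\pm\}\,(X_t^\pm)^{-2}.
\]
The first term was just treated, and \eqref{eq:bessel2} handles the second. This proves \eqref{eq:Irho}.

Now split \eqref{eq:dR1} over the shells $2\rho\le|\alpha_t-x|<4\rho$, where $\rho=2^jr$ and $j\in\mathbb Z$. On such a shell $|\kappa-\kappa_0|\le4K\rho$. By (T1), the shells with $\rho<2r$ contribute a variable of norm at most $C\sum\rho\log(1/\rho)\le C\epsilon_r$. The others contribute a drift of at most $C\sum\rho\cdot r/\rho\le C\epsilon_r$, and a martingale with bracket at most $C\sum\rho^2\cdot r/\rho\le Cr$. For $\kappa^*$ this bracket is at most $C\sum r^2\cdot r/\rho\le Cr^2$. This proves \eqref{eq:R1bound}.

\emph{Step 2: the future.} We show that
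\begin{equation}\label{eq:R2bound}
R_2=R_2'+R_2'',\qquad\|R_2'\|\le C\epsilon_r\ \text{ under }Q_s,
\end{equation}
where $R_2''$ depends only on $\Gamma$ and on the values of $\kappa$ along $\Gamma$.

Uniformize $D$ by $-1/(\tilde g_s-\tilde U_s)$. Let $\eta$ be the image of $\gamma$, let $U$ be its driver, and let $k$ be the transported function $\kappa$. For $0<v<u$, let $q^v_u$ be the probability that an excursion in $\HH\setminus\eta[v,u]$ from $\eta_u$ to $\infty$ avoids $\eta[0,v]$. We first prove that, for stopping times $0<v<t$ and an adapted process $\phi$ with $|\phi|\le1$,
\begin{equation}\label{eq:q}
\sup_{t'\ge t}\Bigl|\int_t^{t'}\phi_u\,d\log q^v_u\Bigr|\le C\Bigl(\Xi+\log_+\frac{\sqrt v}{X^v_t}\Bigr).
\end{equation}
Let $\psi_u$ be the positive harmonic function in $\HH\setminus\eta[v,u]$ that vanishes on the boundary and is asymptotic to $\im z$. It decreases in $u$, and it is at most $2\sqrt v$ on $\eta[0,v]$. The number $J_u=1/q_u^v$ is the normal derivative of $\psi_u\circ g_u^{-1}$ at $U_u$. By Poisson's formula, with $g_{t,u}=g_u\circ g_t^{-1}$,
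\[
J_u=1+\frac1\pi\int\psi_u(g_t^{-1}(w))\,\frac{g_{t,u}'(w)}{(g_{t,u}(w)-U_u)^2}\,dw .
\]
The integral is over the images under $g_t$ of the two sides of $\eta[0,v]$, where $|g_{t,u}(w)-U_u|\ge X^v_u$. Hence $J_u-1\le C\sqrt v/X_u^v$. It\^o's formula under the integral sign gives
\[
d\log J_u=(1-q_u^v)\bigl(O((X_u^v)^{-1})\,dU_u+O((X_u^v)^{-2})\,du\bigr)-dV_u,
\]
where the increasing process $V$ accounts for the decrease of $\psi_u$. By \eqref{eq:bessel2} and (T1), the first term obeys the bound in \eqref{eq:q}, with or without the factor $\phi$. So does $\log J_t$. Since $\log J\ge0$, so does the total increase of $V$. This proves \eqref{eq:q}.

Let $\tau$ be the time at which $\gamma$ reaches $x$. It is not a stopping time for $U$, so we will apply \eqref{eq:q} through a union bound. Put $\rho=\diam\Gamma\le2r$ and $\ell=\Lambda+\log(1/\rho)$, with $\Lambda$ from Lemma \ref{lem:apriori}. The radius of $\tilde g_s(\Gamma)-\tilde U_s$ equals $1/\min_{u\ge\tau}|\eta_u|$, and it lies between $c\tilde X^s_\sigma$ and $C/d_\sigma$. So \eqref{eq:hyp} and Lemma \ref{lem:apriori} show that the logarithms of $\tau$, $|\eta_\tau|$ and $\im\eta_\tau$ are all $O(\ell)$.

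Let $j_0$ be the least integer with $2^{-j_0}\le\rho\im\eta_\tau$. For $j\ge j_0$, let $z_j$ be a point of $2^{-j-4}\mathbb Z^2$ nearest to $\eta_\tau$, and let $t_j$ be the first exit time from $B(z_j,2^{-j})$ after $\tau$. Put $t_{j_0-1}=\infty$ and $\ell_j=\ell+j-j_0$. The points $\eta_{t_j}$ are determined by $\Gamma$. Since $k$ is $\kappa$ composed with a bounded holomorphic map, $|\nabla k(z)|\le C/\im z$. Therefore
\begin{equation}\label{eq:osc}
|k(\eta_u)-\kappa_0|\le C\rho\,2^{j_0-j}\qquad\text{for }u\in[t_j,t_{j-1}).
\end{equation}
For $j=j_0$ this is just $\diam\Gamma=\rho$. The points $\eta_\tau,\eta_{t_{j+1}},\eta_{t_j}$ are at mutual distance at least $2^{-j-2}$, and $\log t_j=O(\ell)$. So Lemma \ref{lem:apriori}(i) and (ii) give
\begin{equation}\label{eq:gaps}
\min\bigl\{t_{j+1}-\tau,\ t_j-t_{j+1},\ X^{t_{j+1}}_{t_j}\bigr\}\ge e^{-C\ell_j}.
\end{equation}
Define
\[
R_2'=\sum_{j\ge j_0}\int_{t_j}^{t_{j-1}}(\hh-\hh_0)\,d\log q^{t_{j+1}}+\frac12\int_\Gamma(\cc-\cc_0)\,dn .
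\]
The process $q$ in \eqref{eq:R2} is $q^\tau$. The ratio $q_u^{t_{j+1}}/q_u^\tau$ is a ratio of Poisson kernels of $\HH\setminus\eta[\tau,u]$ and $\HH\setminus\eta[t_{j+1},u]$, and does not involve $\alpha$. Hence $R_2''=R_2-R_2'$ has the required form.

By \eqref{eq:gaps}, $t_{j+1}$ and $t_j$ are the exit times from two discs after a dyadic time in $(\tau,t_{j+1})$. That time, the centres and the radii form a dyadic tuple of height $O(\ell_j)$. For each fixed tuple the exit times are stopping times. Next, let $\varepsilon_j$ be a power of two comparable to $\rho2^{j_0-j}$ with $|\hh-\hh_0|\le\varepsilon_j/2$ on $[t_j,t_{j-1})$, and let $\bar\hh$ be the multiple of $\varepsilon_j$ nearest to $\hh_0$. On this interval
\[
\hh-\hh_0=\varepsilon_j\phi+(\bar\hh-\hh_0),
\]
where $\phi$ is the truncation of $(\hh-\bar\hh)/\varepsilon_j$ to $[-1,1]$. Add $\varepsilon_j$ and $\bar\hh$ to the tuple, whose height remains $O(\ell_j)$. Apply \eqref{eq:q} to $\phi$ and to the constant $1$, for all tuples at once by (T2). We find that the $j$-th term of the sum is at most $C\varepsilon_j(\Xi+\ell_j)$, with one $\Xi$ for all $j$.

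For the loop term write $(v,t)=(t_{j+1},t_j)$. The loops counted by $n$ after time $t$ avoid $\eta[v,t]$, and they meet both $\eta[0,v]$ and $\eta[t,\infty)$. By Lemma \ref{lem:apriori} there is a time $t'\in[t,e^{C\ell}]$ after which $|\eta|\ge2\max_{[0,v]}|\eta|$. The loops meeting $\eta[t',\infty)$ cross a half-annulus of ratio $2$ in $\HH$, so they have mass at most $C$. The others are loops in the simply connected domain $\hat{\mathbb C}\setminus\eta[v,t]$ that meet $\eta[t,t']$ and leave its subdomain $\HH\setminus\eta[0,t]$. By the Schwarzian formula and the distortion bound used for \eqref{eq:dR1}, their mass is at most $C\int_t^{t'}(X_u^v)^{-2}du$. By \eqref{eq:bessel}, \eqref{eq:gaps} and (T2), this is at most $C(\Xi+\ell_j)$.

Together with \eqref{eq:osc}, these bounds give
\[
|R_2'|\le C\sum_{j\ge j_0}\rho\,2^{j_0-j}(\Xi+\ell_j)\le Cr(\Xi+\Lambda)+C\epsilon_r,
\]
which is \eqref{eq:R2bound}.

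\emph{Step 3: conclusion.} Absorb $e^{R_2''}$ into $\lambda$. The new $\lambda$ is still the same for $\kappa$ and $\kappa^*$, and \eqref{eq:bayes} reads
\begin{equation}\label{eq:two}
e^{-R_2'}\,Q_s=e^{R_1}\,\lambda(d\Gamma)\,P^\kappa_{D\setminus\Gamma}(d\alpha).
\end{equation}
By \eqref{eq:R2bound} the left side is $\approx Q_s$. By \eqref{eq:R1bound} we have $1\le\EE e^{M_\infty}\le e^{Cr}$, and so
\[
\int e^{R_1}\,dP^\kappa_{D\setminus\Gamma}=1+O(\epsilon_r),\qquad\int e^{-R_1}\,dP^\kappa_{D\setminus\Gamma}\le C .
\]
Thus the law of $\Gamma$ under $Q_s$ is $\approx\lambda$. The same is true under $Q_s^*$, which proves (i).

For $\kappa^*$ we have $\|R_1\|\le C\epsilon_r$. The right side of \eqref{eq:two} is then $\approx\lambda(d\Gamma)P^{\kappa^*}_{D\setminus\Gamma}(d\alpha)\approx Q^*_s[\sigma]$, which proves (ii).

For (iii), consider the four measures $Q_s[\sigma]$, $\lambda(d\Gamma)P^\kappa_{D\setminus\Gamma}(d\alpha)$, \eqref{eq:two} and $Q_s$. Each has a density of bounded $L^2$-norm with respect to the next. Apply the Cauchy--Schwarz inequality three times.
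\end{proof}

\begin{corollary}\label{cor:two}
If $\sigma\le\sigma'$ both satisfy \eqref{eq:hyp}, then $Q_s\approx Q_s[\sigma]$ on $\cG_{\sigma'}$.
\end{corollary}

\begin{proof}
On $\cG_{\sigma'}$ we have $Q_s\approx Q_s^*\approx Q_s^*[\sigma]$, by (i) and (ii). Applying (i) from $s$ to $\sigma$, and then from $\sigma$ to $\sigma'$, gives $Q_s^*[\sigma]\approx Q_s[\sigma]$.
\end{proof}

We also need the first two moments of the reversed driver just after a restart.

\begin{lemma}\label{lem:moments}
Assume \eqref{eq:hyp}, and that $(u-s)+(\tilde U_u-\tilde U_s)^2\le2y^2$ for $u\in[s,\sigma]$. Put $\Delta=\tilde U_\sigma-\tilde U_s$. Then for every $\chi<1$, under $Q_s$,
\[
|\EE\Delta|\le C_\chi\,y\,r^\chi,\qquad\bigl|\EE[\Delta^2-\kappa(\xi_s)(\sigma-s)]\bigr|\le C_\chi\,y^2r^\chi .
\]
\end{lemma}

\begin{proof}
Put $\kappa_1=\kappa(\xi_s)$. Let $\Phi(\theta)$ be the multiple of $\int_0^\theta\sin^{8/\kappa_1-2}$ with $\Phi(\pi)=1$. By \eqref{eq:theta}, for an admissible driver $\Phi(\theta_t)$ has drift
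\[
4\,(k_t/\kappa_1-1)\sin\theta_t\cos\theta_t\,\Phi'(\theta_t)\,|Z_t|^{-2}.
\]
For the function $\kappa^*$ this is $O(r)\sin\theta_t\,|Z_t|^{-2}$. Its integral has mean $O(r)$, by Lemma \ref{lem:apriori}(iv). As in \cite{Sch01}, $\theta_t$ tends to $0$ or $\pi$ according to the side of the curve on which the point lies. Note also that $\Phi(\pi-\theta)=1-\Phi(\theta)$. It follows that, for $t=s$ and for $t=\sigma$, a point $z$ lies to the left of $\xi$ with $Q_t^*$-probability $\Phi(\arg(\tilde g_t(z)-\tilde U_t))+O(r)$.

Write $w=\tilde g_s(z)-\tilde U_s$ and $Z=\tilde g_\sigma(z)-\tilde U_\sigma$. By Proposition \ref{prop:one}(i) and (ii),
\begin{equation}\label{eq:schramm}
\EE\,\Phi(\arg Z)-\Phi(\arg w)=O(\epsilon_r)\qquad\text{for }|w|\ge Cy .
\end{equation}
For such $w$ we have $\log(Z/w)=\sum_{j\ge1}a_j(y/w)^j$, with real $a_j$ satisfying $|a_j|\le C^j$ and
\[
a_1=-\Delta/y,\qquad a_2=\bigl(2(\sigma-s)-\Delta^2/2\bigr)/y^2 .
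\]
Take $w=ye^{i\pi/4}/\zeta$ with $\zeta>0$, so that $\arg Z=\pi/4-\sum_ja_j\zeta^j\sin(j\pi/4)$. The left side of \eqref{eq:schramm} then extends to a bounded holomorphic function of $\zeta$ in a disc $|\zeta|<c$. Its coefficients of $\zeta$ and $\zeta^2$ are
\[
\frac{\Phi'(\pi/4)}{\sqrt2\,y}\,\EE\Delta\qquad\text{and}\qquad\frac{2\Phi'(\pi/4)}{\kappa_1y^2}\,\EE[\Delta^2-\kappa_1(\sigma-s)].
\]
Its Taylor polynomial of degree $m$ is $O_m(\epsilon_r)$ on the interval $0<\zeta<c\,\epsilon_r^{1/(m+1)}$. So both coefficients are $O_m(\epsilon_r^{1-2/(m+1)})$, and it remains to take $m$ large.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Write $P=P^\kappa_{b\to a}$ and $Q=Q_0$. In Steps 1--4, $\kappa$ is terraced.

\emph{Step 1: the restart times.} Given a continuous adapted process and two levels, we can choose a stopping time that comes after the process reaches the first level and before it reaches the second, and that is a gate time a.s.\ under $P$ and $Q$. Indeed, split the intervening period by stopping times into infinitely many consecutive windows. Gate times are dense, so in the $j$-th window we can watch finitely many gates and miss all of them with probability at most $1/j$. Stop at the first success.

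Let $T$ be such a time between $L_t$ reaching $L$ and $2L$, with $T=\infty$ if $L$ is never reached. This uses Lemma \ref{lem:L}. Put $r_n=2^{-n}$. Let $S_n$ be such a time between $|\xi-a|$ reaching $2r_n^3$ and $r_n^3$, and put $T_n=T\wedge S_n$. For $n\ge n_0(L)$, the second term in \eqref{eq:L} gives
\begin{equation}\label{eq:stay}
\xi_t\in B(a,r_n/2)\qquad\text{for }S_n\le t\le T .
\end{equation}

We define increasing finite sets $\cT_n\subset[0,T_n]$ for $n\ge n_0$, starting from $\cT_{n_0-1}=\{0\}$. The first time of $\cT_n$ is $0$. Given a time $t<T_n$ of $\cT_n$, the next one is the earliest of three times: $T_n$, the next time of $\cT_{n-1}$, and a gate time between $|\xi-\xi_t|$ reaching $r_n/4$ and $r_n/2$. The bound on the $p$-variation gives
\[
\#\cT_n\le Cr_n^{-p}.
\]
Let $\nu_n$ be the law obtained from $Q$ by restarting successively at all times of $\cT_n$. Each step satisfies \eqref{eq:hyp} with $r=r_n$. Iterating Proposition \ref{prop:one}(iii), we get
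\begin{equation}\label{eq:finite}
\nu_n(E)\le C\,Q(E)^{\delta_n}\qquad\text{for all }E,
\end{equation}
where $\delta_n>0$ depends only on $n,L,K,\kappa_\pm$.

\emph{Step 2: the cost of refining.} Write $r=r_n$. Let $\cT'\supset\cT_n$ be a set of at most $N\le r^{-3}$ times in $[0,T_{n+1}]$, all of them gate times apart from $0$. Suppose it is enumerated by stopping times $0=t_0\le t_1\le\dots\le t_N$, the last value being repeated if necessary. Let $\nu'$ be the law with restarts at the times of $\cT'$. We claim that
\begin{equation}\label{eq:tv}
\|\nu_n-\nu'\|_{\mathrm{TV}}\le C\sqrt N\,r\log^2(1/r)\qquad\text{on }\cG_{t_N}.
\end{equation}
Let $e^{Y_i}$ be the conditional density of $\nu'$ with respect to $\nu_n$ on $\cG_{t_{i+1}}$, given $\cG_{t_i}$. Suppose that $t_j$ is the last time of $\cT_n$ up to $t_i$. If $t_j=t_i$, then $Y_i=0$. Otherwise $e^{Y_i}$ is the density in Corollary \ref{cor:two}, with $s=t_j$ and with $\sigma,\sigma'$ equal to $t_i,t_{i+1}$ cut off at the next time of $\cT_n$. When $t_j=T_n$, hypothesis \eqref{eq:hyp} follows from \eqref{eq:stay}.

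Summing over the possible $j$, we find $\EE\exp(|Y_i|/C\epsilon_r)\le2N$ under $\nu_n$. So $\|Y_i\|\le C\epsilon_r\log(1/r)$. Since $\EE e^{Y_i}=1$, the relative entropy of $\nu_n$ with respect to $\nu'$ is
\[
\sum_{i<N}\EE[-Y_i]=\sum_{i<N}\EE[e^{Y_i}-1-Y_i]\le CN\epsilon_r^2\log^2(1/r).
\]
Pinsker's inequality gives \eqref{eq:tv}. In particular,
\begin{equation}\label{eq:cauchy}
\|\nu_n-\nu_{n+1}\|_{\mathrm{TV}}\le Cn^2\,2^{-n(1-p/2)}\qquad\text{on }\cG_{T_{n+1}}.
\end{equation}
As $p<2$, the laws $\nu_n$ converge in total variation on $\cG_{T_m}$, for every fixed $m\ge n_0$.

\emph{Step 3: the limit on $\cG_{T_m}$ is $P$.} Fix $p'$ with $p<p'<1+p/2$, and $\chi<1$ with $\chi>p'-p/2$. For large $n$ put $r=r_n$, $y=r^{p/2}$ and $N=\lfloor r^{-p'}\rfloor$.

We insert further times into $\cT_n$ before $T_m$. Let $t$ be the current time, and suppose that $(u-t)+(\tilde U_u-\tilde U_t)^2$ reaches $y^2$ before the next time of $\cT_n$. Then we insert a gate time before this quantity leaves $[y^2/2,2y^2]$, unless the next time of $\cT_n$ comes first. We allow at most $N$ insertions. Let $\nu_n'$ be the resulting law. Since $p'<2$, \eqref{eq:tv} shows that $\nu_n'$ has the same limit as $\nu_n$ on $\cG_{T_m}$.

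Let $T'$ be the time of the $N$-th insertion, or $T_m$ if there are fewer. There are at most $2N$ steps up to $T'$, and under $\nu_n'$ Lemma \ref{lem:moments} applies to each of them. The errors in that lemma add up to $O(Nyr^\chi)$, which tends to $0$. Up to $T_m$ the curve stays away from $a$, so time and $\tilde U$ are bounded by a constant $C_m$. Hence the sum over the steps of $\Delta t+(\Delta\tilde U)^2$ has bounded mean. Each insertion adds at least $y^2/2$ to this sum, and therefore
\[
\nu_n'(T'<T_m)\le C_m'/(Ny^2)\to0 .
\]
Along the steps up to $T'$, Lemma \ref{lem:moments} shows that
\[
\tilde U_t\qquad\text{and}\qquad\tilde U_t^2-\int_0^t\kappa(\xi_u)\,du
\]
are martingales up to errors that tend to $0$ uniformly. Their oscillation within a step also tends to $0$. So under the limit law both processes, stopped at $T_m$, are martingales. By Theorem \ref{thm:wp}, the limit is $P$ on $\cG_{T_m}$. Summing \eqref{eq:cauchy}, we conclude that
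\begin{equation}\label{eq:toP}
\|\nu_n-P\|_{\mathrm{TV}}\le C2^{-cn}\qquad\text{on }\cG_{T_n}.
\end{equation}

\emph{Step 4: the end of the curve.} Let $E\subset\{T=\infty\}$ be an event. By \eqref{eq:stay}, on $E$ the curve remains in $\cB=B(a,r_n)$ after time $S_n$. On curves that remain in $\cB$, the laws $Q_t$ and $Q_t^*$ coincide. So Proposition \ref{prop:one}(i) and (ii), with $s=S_n$ and $\sigma=T_{n+1}$, give
\[
|\nu_n(E)-\nu_n[T_{n+1}](E)|\le C\epsilon_{r_n}.
\]
The laws $\nu_n[T_{n+1}]$ and $\nu_{n+1}$ have the same conditional law given $\cG_{T_{n+1}}$. With \eqref{eq:cauchy}, this yields
\[
|\nu_n(E)-\nu_{n+1}(E)|\le C2^{-cn}.
\]

For all sufficiently large $n$, $\kappa$ is constant on $B(a,r_n)$. Given $\cG_{S_n}$, the laws $\nu_n$ and $P$ then agree on curves that remain in this disc, by Theorem \ref{thm:zhan}. With \eqref{eq:toP}, this shows that $\nu_n(E)\to P(E)$. Hence $P(E)\le\nu_n(E)+C2^{-cn}$ for every $n\ge n_0$. By \eqref{eq:finite}, for an arbitrary event $E$,
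\[
P(E)\le P(L_\infty\ge L)+C2^{-cn}+C\,Q(E)^{\delta_n}.
\]
By Lemma \ref{lem:L} the first term is small for large $L$, uniformly in $\kappa$. Choose first $L$, then $n$, then $\delta$. We obtain
\begin{equation}\label{eq:final}
Q(E)<\delta\quad\Longrightarrow\quad P(E)\le\varepsilon,
\end{equation}
with $\delta$ depending only on $\varepsilon$, $K$ and $\kappa_\pm$.

\emph{Step 5: general $\kappa$.} Extend $\kappa$ to a $K$-Lipschitz function on the plane with values in $[\kappa_-,\kappa_+]$. Let $u$ be its piecewise affine interpolation on a fine square grid cut into triangles. Let $\psi$ be a $1$-Lipschitz map of $[\kappa_-,\kappa_+]$ into itself which is uniformly close to the identity, and locally constant on a dense open set containing $u(a)$ and $u(b)$.

Then $\psi\circ u$ is $2K$-Lipschitz and uniformly close to $\kappa$. It is also terraced. Indeed, an arc on which $u$ is not constant meets the preimage of the dense open set. An arc on which $u$ is constant, and which contains no segment, enters the interior of a triangle on which $u$ is constant.

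So there are terraced functions $\kappa_j\to\kappa$ for which \eqref{eq:final} holds with a common $\delta$. By Theorem \ref{thm:wp}, the corresponding laws $P_j,Q_j$ converge weakly to $P,Q$. Let $E$ be compact with $Q(E)<\delta$, and choose an open set $V\supset E$ with $Q(\overline V)<\delta$. Then $Q_j(V)<\delta$ for large $j$, and so $P(E)\le\liminf_jP_j(V)\le\varepsilon$. By inner regularity, \eqref{eq:final} holds for all events. Exchanging the roles of $a$ and $b$ gives the opposite implication, and completes the proof. \qed

\section*{Appendix}

We prove the a priori bounds for admissible drivers. Existence and simplicity of the trace are due to \cite{MSY}; what we need is the quantitative form in Lemma \ref{lem:apriori}. The passage from a time-integrated bound to $p$-variation is in the spirit of Friz and Tran \cite{FT17}.

\begin{proof}[Proof of Lemma \ref{lem:apriori}]
By \eqref{eq:theta}, $\sin\theta$ has drift
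\[
-\sin\theta\,\bigl[(4-k)\cos^2\theta+\tfrac k2\sin^2\theta\bigr]\,|Z|^{-2}\le-2\delta\sin\theta\,|Z|^{-2},
\]
where $2\delta=\min(4-\kappa_+,\kappa_-/2)$. This gives (iv). Since $d\log\im Z=-2|Z|^{-2}dt$, it also shows that $(\im Z)^{-\delta}\sin\theta$ is a supermartingale. So $Z$ visits $B(iy,y/2)$ with probability at most $C(y/\im z)^\delta$.

For $y\le1$, such a visit before time $T$ requires $\im z\le C_T$ and $|\re z|\le1+\sup_{[0,T]}|U|$. The total time that $Z$ spends in this disc is at most $Cy^2$, by the equation for $\im Z$. Subharmonicity and a change of variables give
\[
|\hat f_t'(iy)|^2\le Cy^{-2}\operatorname{area}\{z:Z_t\in B(iy,y/2)\}.
\]
Integrate in $t$ and take expectations. Using the Cauchy--Schwarz inequality and the Gaussian tail of $\sup|U|$, we obtain $\EE\int_0^T|\hat f_t'(iy)|^2dt\le C_Ty^{\delta/2}$.

Admissibility is invariant under Brownian scaling. By (T2) it thus suffices to prove (i)--(iii) for $t\in[1,4]$, with $e^\Xi$ in place of $\Theta_t$.

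(i) We use the standard distortion estimates of \cite[Section 3]{JVL11}: if $|t-s|\le y^2$ and $\omega=1+|U_t-U_s|/y$, then
\[
y|\hat f_t'(iy)|+|\hat f_t(iy)-\hat f_s(iy)|\le C\omega^C\,y|\hat f_s'(iy)|.
\]
Divide $[0,4]$ into intervals $I_{n,j}$ of length $4^{-n}$. Put
\[
M_{n,j}=2^{-n}\sup_{t\in I_{n,j}}|\hat f_t'(i2^{-n})|,\qquad\omega_n=1+2^n\max_j\operatorname{osc}(U,I_{n,j}).
\]
Each moment of $\omega_n$ grows at most polynomially in $n$, and $\sum_jM_{n,j}^2\le C\omega_n^C\int_0^4|\hat f_t'(i2^{-n})|^2dt$. Hence $\EE[\omega_n^C(\sum_jM_{n,j}^2)^{1/2}]\le C2^{-cn}$.

Let $\eta^n_t=\hat f_t(i2^{-n})$. On $I_{n,j}$ we have $|\eta^{n+1}-\eta^n|\le CM_{n,j}$, and $\eta^n$ oscillates by at most $C\omega_n^CM_{n,j}$. So $\hat f_t(iy)$ converges uniformly as $y\to0$, at the rate claimed in (v). By \cite[Theorem 4.1]{RS05} the limit generates the chain. Summing over the levels, we also get
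\[
\Bigl(\sum_j(\diam\eta(I_{n,j}))^2\Bigr)^{1/2}\le e^\Xi\,2^{-cn}\qquad\text{for all }n.
\]
Every time interval is, up to endpoints, a union of intervals $I_{n,j}$ with at most six of each generation. This gives the H\"older bound. By Minkowski's and H\"older's inequalities, it also gives $\|\eta\|_{p\text{-}\mathrm{var}}\le Ce^\Xi\sum_n4^{n(1/p-1/2)}2^{-cn}$. The sum is finite for $p$ close to $2$.

(ii) By \eqref{eq:bessel}, no real point other than $0$ is ever swallowed. The same holds for the chain restarted at any rational time. As in \cite[Section 6]{RS05}, it follows that $\eta$ is simple and stays in $\HH$.

Fix $s<t$, and consider the distance $X$ for a point that is arbitrarily close to $U_s$ at time $s$. Since $X_u^2-4u$ is a submartingale, $X$ reaches a level $h$ by time $t$, except with probability $h^2/(4(t-s))$. By \eqref{eq:bessel} it stays above $he^{-\Xi}$ afterwards. Hence $\log_+(\sqrt{t-s}/\inf_{u\ge t}X^s_u)$ is tame. Apply (T2) to consecutive dyadic times $s<t$, and use that $X_u^s$ decreases in $s$.

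(iii) The capacity of a hull is at most a constant times its diameter times its height. By (i) there is thus a time $u\le1/2$ with $h:=\im\eta_u\ge e^{-\Xi}$. There is also $s<u$ with $u-s\ge e^{-\Xi}$ and $\im\eta\ge h/2$ on $[s,u]$.

Suppose that $\varepsilon=\im\eta_t<h/2$ for some $t\in[1,4]$. Let $t'$ be the first time after $u$ at which the height is $\varepsilon$. The vertical segment below $\eta_{t'}$ contains a crosscut from the tip to $\RR\cup\eta[0,s]$. Its image under $g_{t'}$ has diameter at least $X^s_{t'}$. Seen from infinity, the crosscut has harmonic measure at most $C\varepsilon$. So $X^s_{t'}\le C\varepsilon$, and (ii) gives $\varepsilon\ge e^{-\Xi}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:L}]
Suppose first that $\xi$ has an admissible driver, and let $\eta$ be its image in $\HH$. The distance $|\xi_t-a|$ is comparable to $1/(1+|\eta_t|)$. By Lemma \ref{lem:apriori},
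\[
ce^{-\Lambda}(1+t)^{1/3}\le1+|\eta_t|\le Ce^\Lambda(1+t)^{2/3}.
\]
This bounds the second term in \eqref{eq:L} by $Ce^{C\Lambda}$. The M\"obius map is $CR^{-2}$-Lipschitz on $\{|z|\ge R\}\cap\HH$. Summing Lemma \ref{lem:apriori}(i) over the blocks $[4^j,4^{j+1}]$ therefore bounds the first term in the same way. Finally $u\le Cd_u^{-2}$, so Lemma \ref{lem:apriori}(i) and (ii) give
\begin{equation}\tag{A.1}\label{eq:A0}
\tilde X^s_u\ge c'\,(d_u\diam\xi[s,u])^{A_0}\qquad\text{for all }s<u,
\end{equation}
with $c'=ce^{-C\Lambda}$ and a constant $A_0$.

Suppose next that the reversal of $\xi$ has an admissible driver $U$, and let $\eta$ be its trace in $\HH$. The $p$-variation of $\xi$ is finite as before. We show that \eqref{eq:A0} still holds, with a larger constant $A_0$ and a random $c'>0$.

Let $v=j2^{-n}$ and $t=(j+1)2^{-n}$, where $1\le j<4^n$, and let $J=[2^{-n},2^{1-n}]$. Let $\mathcal E$ be the excursion measure between $J$ and the right side of $\eta[v,t]$, in the right component of $\HH\setminus\eta$. Under $g_t$, this side becomes an interval $I$ next to $U_t$. By Lemma \ref{lem:apriori} and \eqref{eq:bessel}, both $I$ and $g_t(J)$ have length at least $e^{-Cn-\Xi}$, and lie within distance $R=e^{Cn+\Xi}$ of $U_t$.

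Let $X$ be the distance from the driver to the flow of the midpoint of $I$. By \eqref{eq:kernel}, after time $t$ the logarithm of the excursion kernel between the outer half of $I$ and $g_t(J)$ decreases at rate at most $2(1\wedge R/X)X^{-2}$. So \eqref{eq:bessel2} gives $\mathcal E\ge e^{-Cn-\Xi}$. By (T2) this holds for all $n$ and $j$ at once, and by symmetry also on the left side.

An arc $\xi[s,u]$ of diameter $\rho$ has a sub-arc of diameter $\rho/10$ at distance at least $\rho/10$ from $a$ and $b$. By Lemma \ref{lem:apriori}, it contains one of the arcs $\eta[v,t]$ above, for some $n$ with $2^n\le C'(\rho d_u)^{-C}$, where $C'$ is random. We may also require $2^n\ge C/d_u$. Then, in the half-plane in which $\xi$ is grown, $J$ becomes an interval of length $O(2^n)$ far from $\xi[0,u]$. By monotonicity of the excursion measure in the domain, $\mathcal E$ is at most $C2^n$ times the length of the image under $\tilde g_u$ of the corresponding side of $\xi[s,u]$. This proves \eqref{eq:A0}.

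Take $A=A_0+1$. In both cases, the last ratio in \eqref{eq:L} is continuous in $(s,u)$ for $s<u$, and by \eqref{eq:A0} it tends to $0$ on the diagonal. The $p$-variation of a continuous path, when finite, is continuous in the endpoint. So $L_t$ is finite and continuous.
\end{proof}

\end{document}
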